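\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Reduction maps and Weyl chamber flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical coding of geodesics by reduction maps does not extend to irreducible lattices of real rank $r\geq2$. The Weyl chamber flow is never the suspension of $r$ commuting reduction maps satisfying a mild regularity condition. In rank two, even a single regular reduction map cannot be expanding, and there is no Markov partition.
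\end{abstract}

\maketitle

\section{Introduction}

Continued fractions turn the geodesic flow of the modular surface into a shift. Most explicit results on that flow, from the enumeration of closed geodesics to the construction of transfer operators, start from this coding.

Let us recall how it works. An oriented geodesic of the hyperbolic plane is a pair $(\xi,\eta)$ of boundary points. Call it reduced if $0<\xi<1$ and $\eta<-1$. The map
$$T(\xi,\eta)=\left(\frac1\xi-n,\ \frac1\eta-n\right),\qquad n=\left\lfloor\frac1\xi\right\rfloor,$$
is a bijection of the set of reduced geodesics, up to a null set. It is given piecewise by elements of $\mathrm{PGL}_2(\Z)$, and it expands the first coordinate. Its periodic orbits are the cycles of reduced forms of Gauss. Bowen and Series \cite{BS} and Adler and Flatto \cite{AF} obtained such maps for other Fuchsian groups, see the survey \cite{KU}.

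In rank $r$, geodesics are replaced by maximal flats and the geodesic flow by the Weyl chamber flow, which is an action of $\R^r$. It is a standing problem to find a coding of the same kind for these flows, see \cite[\S6]{Go} and \cite{Po}. One looks for a set of reduced flats and for $r$ commuting maps which move along a flat from one reduced position to the next. For a product of Fuchsian groups one can take the product of the classical codings; Pohl \cite{Po} develops this for products of Schottky surfaces. For cocompact lattices in $p$-adic groups there are codings by $\Z^r$-subshifts, due to Mozes \cite{Mo} and Robertson and Steger \cite{RS}. Every free measure preserving action of $\R^r$ is also measurably the suspension of an action of $\Z^r$, by a theorem of Katok \cite{Ka}. For irreducible lattices in real groups, we know of no earlier construction with reasonable boundaries, and of no earlier obstruction.

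In this paper, we answer the problem negatively. It has no single accepted formulation, so we fix a broad one. We allow countably many branches and fractal boundaries, and we do not require the Markov property.

Let $\Gamma$ be an irreducible lattice, cocompact or not, in a semisimple Lie group $G$ of real rank $r\geq2$. Let $\F=G/MA$ be the space of pairs of opposite flags, with its invariant measure $m$. A \emph{reduction system} is a relatively compact subset $\Omega\subset\F$, together with commuting bijections $T_i$ of $\Omega$ given piecewise by elements of $\Gamma$. It is \emph{regular} if the discontinuity set has Minkowski dimension less than $\dim\F$, and if long branches are exponentially rare. The classical maps above satisfy these conditions. Each $T_i$ moves the base point along the flat with an average velocity $v_i\in\fa$, called its drift.

\begin{Thm}[\ref{main}]
For every regular reduction system $(\Omega,T_1,\dots,T_{r-1})$ we have
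$$\int_\Omega v_1\wedge\dots\wedge v_{r-1}\,dm=0.$$
\end{Thm}

This excludes a coding of the Weyl chamber flow in every rank.

\begin{Thm}[\ref{nocoding}]
There is no regular reduction system $(\Omega,T_1,\dots,T_r)$ which defines a free action of $\Z^r$ and whose orbits are the intersections of the $\Gamma$-orbits with $\Omega$.
\end{Thm}

In rank two one might settle for a single map, which follows only one path in each flat. This is impossible as well. Markov partitions are automatically regular, so the last statement needs no hypothesis on boundaries.

\begin{Thm}[\ref{ranktwo} and \ref{nomarkov}]
Assume $r=2$. No regular reduction map expands the volume of the Furstenberg boundary on average, and no reduction map has a Markov partition.
\end{Thm}

The rank two statements apply to $\mathrm{SL}_3(\Z)$ and to the Hilbert modular groups of real quadratic fields. We do not treat systems of at most $r-2$ maps, nor one-sided algorithms which have no regular natural extension.

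Let us summarize the proof. In each flat, the orbits of $T_1,\dots,T_{r-1}$ span an integral cycle of codimension one. This cycle bounds a chain, that is, an integer valued height function on the flat. The mean slope of the height function is the integral in the first theorem. Decay of correlations shows that the height differs from a linear function by a stationary one. Reducing modulo $\Z$, we obtain an eigenfunction of the flow whose frequency is the mean slope. Since the flow is mixing, the slope is zero.

The closest earlier result is the theorem of Katok and Spatzier \cite{KS} that real H\"older cocycles over Weyl chamber flows are cohomologous to constants. It does not apply to our cocycles, which are discontinuous and unbounded. Proposition \ref{exact} is an $L^2$ version of their idea of combining decay of correlations with a second direction in $\fa$. The passage from bounded fluctuations of a counting function to an eigenfunction is also known; it is used for one-dimensional particle systems by Aizenman, Goldstein and Lebowitz \cite{AGL}.

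\section{Reduction systems}

\subsection{The space of flats}

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factor, of real rank $r\geq2$. Let $\Gamma$ be an irreducible lattice in $G$, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$.

Fix a maximal compact subgroup $K$, a compatible maximal split torus $A=\exp\fa$, and opposite minimal parabolic subgroups $P,P^-$ containing $A$. Let $M$ be the centralizer of $A$ in $K$. We write $|g|$ for the distance from $K$ to $gK$ in the symmetric space. We give $\fa$ its Euclidean norm and a volume form $\vol$. The Weyl chamber flow is the right action of $A$ on $X/M$.

Set $\F=G/MA$, and denote by $[g]$ the class of $g$. The map $[g]\mapsto(gP,gP^-)$ identifies $\F$ with an open subset of $G/P\times G/P^-$. We fix Riemannian metrics on $G$, on $\F$ and on the two flag manifolds. An element $\gamma\neq1$ acts on the connected manifold $\F$ by a nontrivial analytic map. Hence $\Gamma$ acts freely on a set of full measure.

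The principal $A$-bundle $G/M\to\F$ has a smooth section $s$, which marks a base point on each flat. Define $t(g)\in\fa$ by $g\exp(t(g))M=s([g])$. There is a smooth cocycle $\sigma:G\times\F\to\fa$ such that
\begin{equation}\label{eq:t}
t(g\exp a)=t(g)-a,\qquad t(yg)=t(g)+\sigma(y,[g]).
\end{equation}
We normalize the invariant measure $m$ on $\F$ so that, for every integrable function $F$ on $G/M$,
\begin{equation}\label{eq:unfold}
\int_X\sum_{\gamma\in\Gamma}F(\gamma g)\,d\mu(g)=\int_\F\int_\fa F\bigl(s(\omega)\exp(-t)\bigr)\,dt\,dm(\omega).
\end{equation}

\subsection{Regularity and drift}

\begin{definition}\label{defsystem}
A \emph{reduction system} $(\Omega,T_1,\dots,T_k)$ consists of a relatively compact measurable set $\Omega\subset\F$ of positive measure and of commuting bijections $T_i$ of $\Omega$, up to null sets, of the form
$$T_i\omega=\tau_i(\omega)\,\omega,\qquad \tau_i:\Omega\to\Gamma\ \text{measurable}.$$
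When $k=1$ we speak of a \emph{reduction map}. The system is \emph{regular} if there are constants $C,\alpha>0$ and a compact set $B\supset\partial\Omega$ with the following properties.
\begin{enumerate}
\item The $\tau_i$ are locally constant on $\Omega\smallsetminus B$, and for $\delta\leq1$ the $\delta$-neighbourhood of $B$ has measure at most $C\delta^\alpha$.
\item For all $R$ and $i$, we have $m\{\omega\in\Omega:|\tau_i(\omega)|>R\}\leq Ce^{-\alpha R}$.
\end{enumerate}
\end{definition}

From now on, $C$ denotes constants which depend only on the system and on the choices made, and which may change from line to line.

The $T_i$ preserve $m$, and generate an action $n\mapsto T^n$ of $\Z^k$. Write $T^n\omega=\tau(n,\omega)\omega$. Since $\Gamma$ acts essentially freely, $\tau$ is a cocycle almost everywhere. So is
$$\sigma(n,\omega):=\sigma(\tau(n,\omega),\omega).$$
We set $\sigma_i=\sigma(e_i,\cdot)$, where $(e_i)$ is the standard basis of $\Z^k$.

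As $s(\Omega)$ is relatively compact, $|g|$ and $|t(g)|$ differ by at most $C$ whenever $[g]\in\Omega$. It follows that
\begin{equation}\label{eq:size}
|\sigma(n,\omega)|\leq|\tau(n,\omega)|+C.
\end{equation}
Thus, for a regular system, $\sigma_i$ lies in $L^p(\Omega)$ for all finite $p$.

\begin{definition}
The \emph{drift} $v_i:\Omega\to\fa$ of $T_i$ is the conditional expectation of $\sigma_i$ with respect to the $\sigma$-algebra of sets invariant under all of $T_1,\dots,T_k$.
\end{definition}

A change of $s$ modifies $\sigma$ by the coboundary of a bounded function, so the drifts do not depend on $s$.

\begin{remark}
Suppose that the pieces $\tau_i^{-1}(\gamma)$ and the set $\Omega$ are semialgebraic of bounded complexity, and that (2) holds. Then (1) holds too, with $B$ the closure of the union of all their boundaries. Indeed, there are at most $Ce^{CR}$ pieces with $|\gamma|\leq R$, and the $2\delta$-neighbourhood of the boundary of each has measure at most $C\delta$. Any other point within $\delta$ of $B$ lies in $\Omega$ and has $|\tau_i|>R$ for some $i$. It suffices to take for $R$ a small multiple of $\log(1/\delta)$.
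\end{remark}

The following lemma will replace compactness of $X$.

\begin{lem}\label{count}
For a measurable set $E\subset\Omega$ and $R\geq1$, put
$$N_{E,R}(g)=\#\{\gamma\in\Gamma:[\gamma g]\in E,\ |t(\gamma g)|\leq R\}.$$
Then $N_{\Omega,1}\leq C$ everywhere, and $\|N_{E,R}\|_{L^2(X)}\leq CR^r\,m(E)^{1/2}$.
\end{lem}

\begin{proof}
The set $Q=\{g:[g]\in\Omega,\ |t(g)|\leq1\}$ is relatively compact, and $N_{\Omega,1}$ is bounded by the cardinality of $\Gamma\cap QQ^{-1}$. Covering the ball of radius $R$ in $\fa$ by unit balls and using \eqref{eq:t}, we get $N_{E,R}\leq CR^r$. By \eqref{eq:unfold}, the integral of $N_{E,R}$ is at most $CR^rm(E)$. The product of these two bounds controls $\|N_{E,R}\|_2^2$.
\end{proof}

\section{Cycles on flats}

In this section, $k=r-1$ and $(\Omega,T_1,\dots,T_k)$ is a regular reduction system. Set
$$D(\omega)=1+\max_{n\in\{0,1\}^k}|\tau(n,\omega)|.$$
By the cocycle relation and the invariance of $m$, there is $\alpha'>0$ such that
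\begin{equation}\label{eq:tail}
m\{D>R\}\leq Ce^{-\alpha'R}.
\end{equation}

\subsection{The cycle and its bounding chain}

Let $g\in G$ be such that $\omega=[g]$ lies in $\Omega$. For $n\in\{0,1\}^k$, put
$$p_n(g)=t\bigl(\tau(n,\omega)g\bigr)=t(g)+\sigma(n,\omega)\in\fa.$$
These points are the vertices of a singular cube, which we triangulate in the standard way. For a permutation $\pi$ of $\{1,\dots,k\}$, write $n(\pi,j)=e_{\pi(1)}+\dots+e_{\pi(j)}$. Define the affine $k$-chain
$$c(g)=\sum_\pi\sgn(\pi)\,\bigl[p_0(g),\,p_{n(\pi,1)}(g),\,\dots,\,p_{n(\pi,k)}(g)\bigr].$$
By \eqref{eq:size}, it lies within distance $CD(\omega)$ of $t(g)$. We set $c(g)=0$ if $[g]\notin\Omega$, and
$$Z(g)=\sum_{\gamma\in\Gamma}c(\gamma g).$$
The chain $Z(g)$ depends only on $\Gamma gM$, and $Z(g\exp a)$ is the translate of $Z(g)$ by $-a$.

\begin{prop}\label{height}
For all $g$ in an $A$-invariant set of full measure, $Z(g)$ is a locally finite cycle. There is a function $h_g:\fa\to\Z$, defined and locally constant off the support of $Z(g)$, such that
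\begin{equation}\label{eq:stokes}
\int_{Z(g)}\beta=-\int_\fa h_g\,d\beta
\end{equation}
for every smooth compactly supported $k$-form $\beta$. It is unique up to an additive constant.
\end{prop}

\begin{proof}
If $c(\gamma g)$ meets the ball of radius $R$, then $|t(\gamma g)|\leq R+CD([\gamma g])$. By \eqref{eq:unfold}, the mean number of such $\gamma$ is at most $C\int_\Omega(R+D)^r\,dm$, which is finite. This proves local finiteness.

For almost every flat $[g]$, the map $\gamma\mapsto\gamma'=\tau_i([\gamma g])\gamma$ is a bijection of the set $\{\gamma:[\gamma g]\in\Omega\}$. The cocycle relation gives $p_{n+e_i}(\gamma g)=p_n(\gamma'g)$ when $n_i=0$. Hence the face $n_i=1$ of $c(\gamma g)$ is the face $n_i=0$ of $c(\gamma'g)$. These faces occur with opposite signs in the boundary, so $\partial Z(g)=0$.

The locally finite homology of $\R^r$ with integer coefficients vanishes in degree $r-1$. Thus $-Z(g)$ bounds a locally finite integral $r$-chain. We take for $h_g$ its local degree, and \eqref{eq:stokes} is Stokes' formula. This formula determines the derivative of $h_g$ as a distribution, whence uniqueness.
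\end{proof}

Up to a fixed sign, $h_g(y)-h_g(y')$ is the intersection number of $Z(g)$ with a generic path from $y'$ to $y$. In particular it is measurable in $g$.

Fix a smooth function $\phi\geq0$ on $\fa$, of integral one and supported in the unit ball. For $u\in\fa$, set
$$F_u(g)=\int_{c(g)}\phi\cdot\iota_u\vol,\qquad f_u(g)=\sum_{\gamma\in\Gamma}F_u(\gamma g).$$
Then $f_u$ is a function on $X$, linear in $u$. Introduce the smoothed height
$$H_g(a)=\int_\fa h_g(y)\,\phi(y-a)\,dy.$$
Applying \eqref{eq:stokes} to $\beta=\phi(\cdot-a)\,\iota_u\vol$, we obtain
\begin{equation}\label{eq:grad}
f_u(g\exp a)=\partial_uH_g(a).
\end{equation}

\subsection{Regularity of the slope}

The functions $f_u$ are discontinuous, but they are H\"older vectors in the representation $L^2(X)$.

\begin{prop}\label{holder}
For each $u$, the function $f_u$ belongs to $L^2(X)$. There is $\theta>0$ such that, for $z\in G$ close to $1$,
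$$\|f_u(\cdot\,z)-f_u\|_2\leq C\,d(z,1)^\theta.$$
\end{prop}

\begin{proof}
We have $|F_u(g)|\leq CD([g])^k$, and $F_u(g)=0$ unless $|t(g)|\leq CD([g])$. For $R\geq1$, write $F_u=F'+F''$, where $F'$ is supported on $\{D\leq R\}$ and $F''$ on $\{D>R\}$. Let $f_u=f'+f''$ be the corresponding decomposition. We apply Lemma \ref{count} to the sets $\{j\leq D<j+1\}$ and use \eqref{eq:tail}. This shows that $f_u\in L^2(X)$ and that
\begin{equation}\label{eq:fpp}
\|f''\|_2\leq C\sum_{j\geq R-1}(j+1)^{k+r}e^{-\alpha'j/2}\leq Ce^{-\alpha'R/4}.
\end{equation}
The translate $f''(\cdot\,z)$ has the same norm.

Put $\delta=d(z,1)$ and $R=\varepsilon\log(1/\delta)$, with $\varepsilon>0$ to be chosen. Call $\omega\in\Omega$ \emph{bad} if $T^n\omega$ is within $\delta^{1/2}$ of $B$ for some $n\in\{0,1\}^k$. The set $E$ of bad points has measure at most $C\delta^{\alpha/2}$.

Suppose that $F'(g)\neq0$ and that $\omega=[g]$ is not bad. The elements $g_n=\tau(n,\omega)g$, for $n\in\{0,1\}^k$, satisfy $[g_n]\in\Omega$ and $|g_n|\leq CR$. Therefore
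$$g_nz=y_ng_n\quad\text{with}\quad y_n=g_nzg_n^{-1},\qquad d(y_n,1)\leq e^{CR}\delta.$$
If $\varepsilon$ is small enough, and then $\delta$ is small enough, we deduce that
$$d([g_nz],[g_n])<\delta^{1/2}\qquad\text{and}\qquad|t(g_nz)-t(g_n)|=|\sigma(y_n,[g_n])|\leq\delta^{1/2}.$$
The ball of radius $\delta^{1/2}$ around $[g_n]=T^n\omega$ is connected and does not meet $B$. So it lies in $\Omega$, and every $\tau_i$ is constant on it. By induction on the number of nonzero coordinates of $n$, we get $[gz]\in\Omega$ and $\tau(n,[gz])=\tau(n,\omega)$. Hence $D([gz])=D(\omega)$, and each vertex of $c(gz)$ is within $\delta^{1/2}$ of the corresponding vertex of $c(g)$. This gives
$$|F'(gz)-F'(g)|\leq CR^k\delta^{1/2}.$$
The same argument applies with the roles of $g$ and $gz$ exchanged.

In the remaining cases, each nonzero term among $F'(g)$ and $F'(gz)$ lies above a bad point, and we bound it by $CR^k$. Summing over $\Gamma$, we obtain almost everywhere
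$$|f'(gz)-f'(g)|\leq\Psi(g)+\Psi(gz),\qquad\Psi=CR^k\bigl(\delta^{1/2}N_{\Omega,CR}+N_{E,CR}\bigr).$$
By Lemma \ref{count}, $\|\Psi\|_2\leq CR^{k+r}(\delta^{1/2}+\delta^{\alpha/4})$. Together with \eqref{eq:fpp}, this proves the proposition.
\end{proof}

\subsection{The mean slope}

Define a linear form $\ell$ on $\fa$ by $\ell(u)=\int_Xf_u\,d\mu$.

\begin{prop}\label{mean}
For all $u\in\fa$ we have
$$\ell(u)=\int_\Omega\vol(u,v_1,\dots,v_k)\,dm.$$
\end{prop}

\begin{proof}
The oriented area of $c(g)$ depends only on $\omega=[g]$. It is the element
$$w(\omega)=\frac1{k!}\sum_\pi\sgn(\pi)\bigwedge_{j=1}^k\sigma_{\pi(j)}\bigl(T^{n(\pi,j-1)}\omega\bigr)$$
of $\bigwedge^k\fa$. Since $\phi$ has integral one, \eqref{eq:unfold} gives $\ell(u)=\int_\Omega\vol(u\wedge w)\,dm$. It remains to prove that $w$ and $v_1\wedge\dots\wedge v_k$ have the same integral.

For cocycles $b_1,\dots,b_k$ of $\Z^k$ with values in $L^k(\Omega)$, put
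$$I(b_1,\dots,b_k)=\int_\Omega\sum_\pi\sgn(\pi)\prod_{j=1}^kb_j\bigl(e_{\pi(j)},T^{n(\pi,j-1)}\omega\bigr)\,dm.$$
This is the cup product $b_1\cup\dots\cup b_k$, evaluated on the fundamental class of $\Z^k$ and integrated against the invariant measure $m$. So it depends only on the cohomology classes of the $b_j$. By H\"older's inequality, it is continuous in the functions $b_j(e_i,\cdot)\in L^k(\Omega)$.

Given such a cocycle $b$, let $q_N$ be the average of $b(n,\cdot)$ over $n\in\{0,\dots,N-1\}^k$. The cocycle relation shows that
$$b(e_i,\cdot)+q_N\circ T_i-q_N=\frac1{N^k}\sum_nb(e_i,T^n\cdot).$$
By the mean ergodic theorem, the right hand side converges in $L^k$ to the conditional expectation $\bar b(e_i)$ of $b(e_i,\cdot)$ on the invariant sets. Hence
$$I(b_1,\dots,b_k)=\int_\Omega\det\bigl(\bar b_j(e_i)\bigr)_{i,j}\,dm.$$
We apply this to $b_j=\lambda_j\circ\sigma$, where the $\lambda_j$ are linear forms on $\fa$, and antisymmetrize in the $\lambda_j$. We find that $\lambda_1\wedge\dots\wedge\lambda_k$ takes the same value on $\int w\,dm$ and on $\int v_1\wedge\dots\wedge v_k\,dm$.
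\end{proof}

\section{Vanishing of the mean slope}

\subsection{Closed forms along the flow}

Let $\varrho$ be the representation of $G$ by right translations on the space $L^2_0(X)$ of functions of mean zero. We shall use the following consequence of the strong spectral gap for irreducible lattices, see \cite[Theorem 1.12 and \S3]{KM} and \cite[\S1]{KeS}. The irreducibility of $\Gamma$ enters the proof of Theorem \ref{main} only here.

\begin{theorem}\label{decay}
There are $\kappa,C>0$ and an $L^2$ Sobolev norm $\mathcal S$ such that, for all smooth vectors $f,f'\in L^2_0(X)$ and all $a\in\fa$,
$$|\langle\varrho(\exp a)f,f'\rangle|\leq Ce^{-\kappa|a|}\,\mathcal S(f)\,\mathcal S(f').$$
\end{theorem}

By density of the smooth vectors, all matrix coefficients of $A$ in $L^2_0(X)$ tend to zero. For H\"older vectors the decay is still exponential.

\begin{cor}\label{decayholder}
Suppose that $f,f'\in L^2_0(X)$ satisfy the estimate of Proposition \ref{holder}. Then $\langle\varrho(\exp a)f,f'\rangle$ decays exponentially in $|a|$.
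\end{cor}

\begin{proof}
Convolve $f$ and $f'$ with a smooth probability density supported in the ball of radius $\delta$ around $1\in G$. This changes them by $O(\delta^\theta)$ in $L^2$, and the new vectors have Sobolev norms $O(\delta^{-N})$ for some fixed $N$. The matrix coefficient is therefore $O(\delta^\theta+\delta^{-2N}e^{-\kappa|a|})$. Take $\delta=e^{-\kappa|a|/4N}$.
\end{proof}

We return to the functions $f_u$ of Section 3. The next proposition is where the hypothesis $r\geq2$ is essential.

\begin{prop}\label{exact}
There is a real function $U\in L^2(X)$ such that, for every $a\in\fa$ and almost every $g$,
$$U(g\exp a)-U(g)=H_g(a)-H_g(0)-\ell(a).$$
\end{prop}

\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_r$ of $\fa$, and set $f_j=f_{u_j}-\ell(u_j)$. Write the spectral decomposition of $A$ in $L^2_0(X)$ as
$$\varrho(\exp a)=\int e^{2\pi i\langle x,a\rangle}\,d\mathcal E(x).$$
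By Proposition \ref{holder} and Corollary \ref{decayholder}, the correlations of the $f_j$ decay exponentially. Their spectral measures thus have smooth densities:
$$\langle d\mathcal E(x)f_j,f_l\rangle=S_{jl}(x)\,dx.$$

By \eqref{eq:grad}, the $f_j$ are the coefficients of a closed form on almost every $A$-orbit. Convolving along $A$ with a test function and integrating by parts, we get
\begin{equation}\label{eq:closed}
x_i\,d\mathcal E(x)f_j=x_j\,d\mathcal E(x)f_i.
\end{equation}
In particular $x_iS_{jj}(x)=x_jS_{ij}(x)$ for all $x$. Since $r\geq2$, we may choose $i\neq j$ and let $x$ run along the $i$-th coordinate axis. We find that $S_{jj}$ vanishes on this axis away from the origin. By continuity $S_{jj}(0)=0$, and hence $S_{jj}(x)=O(|x|)$.

The function $|x|^{-1}$ is integrable near the origin, again because $r\geq2$, and $S_{jj}$ is nonnegative and integrable. So $\int|x|^{-2}S_{jj}(x)\,dx<\infty$, and
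$$U=\sum_j\int\frac{x_j}{2\pi i|x|^2}\,d\mathcal E(x)f_j$$
is a well defined vector of $L^2_0(X)$. By \eqref{eq:closed}, its derivative in the direction $u_l$ is $f_l$. Therefore
$$\varrho(\exp a)U-U=\int_0^1\varrho(\exp\lambda a)\bigl(f_a-\ell(a)\bigr)\,d\lambda.$$
The right hand side is real, so we may replace $U$ by its real part. We conclude with \eqref{eq:grad}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For every regular reduction system $(\Omega,T_1,\dots,T_{r-1})$ we have
$$\int_\Omega v_1\wedge\dots\wedge v_{r-1}\,dm=0.$$
\end{theorem}

\begin{proof}
The support of $Z(g)$ is a null subset of $\fa$. By Fubini's theorem, it does not contain $0$ for almost every $g$. The number
$$b(g)=H_g(0)-h_g(0)$$
is then defined, and does not depend on the additive constant in $h_g$. It is a measurable function on $X$. Since $h_{g\exp a}$ differs from $h_g(\cdot+a)$ by a constant, we have $b(g\exp a)=H_g(a)-h_g(a)$.

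Let $J$ be the class of $U-b$ in $\R/\Z$. Proposition \ref{exact} gives
$$(U-b)(g\exp a)-(U-b)(g)=h_g(a)-h_g(0)-\ell(a).$$
As $h_g$ takes integer values, we obtain for each $a$, almost everywhere,
$$J(g\exp a)=J(g)-\ell(a)\qquad\text{in }\R/\Z.$$
Thus $e^{2\pi iJ}$ is an eigenfunction of $A$ of modulus one, with character $e^{-2\pi i\ell}$.

If $\ell\neq0$, this character is nontrivial, so the eigenfunction has mean zero. Its matrix coefficient has modulus one everywhere, which contradicts Theorem \ref{decay}. Hence $\ell=0$, and the theorem follows from Proposition \ref{mean}.
\end{proof}

\section{Applications to codings}

\subsection{Commuting return maps}

\begin{prop}\label{span}
Let $(\Omega,T_1,\dots,T_k)$ be a regular reduction system, with $k$ arbitrary. Assume that the action of $\Z^k$ is ergodic. Then $\sigma(Ne_i,\cdot)/N$ converges in $L^1$ to the constant $v_i$, and the $v_i$ span a subspace of dimension at most $r-2$.
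\end{prop}

\begin{proof}
The limit $v_i'$ of $\sigma(Ne_i,\cdot)/N$ exists in $L^1$. The cocycle relation gives
$$\sigma(Ne_i,T_j\omega)-\sigma(Ne_i,\omega)=\sigma_j(T_i^N\omega)-\sigma_j(\omega),$$
and the right hand side is bounded in $L^1$. So $v_i'$ is invariant under every $T_j$. It is therefore constant, and equal to $v_i$. It follows that $v_i$ is also the drift of $T_i$ in any subsystem containing it. By Theorem \ref{main}, any $r-1$ of the $v_i$ are linearly dependent.
\end{proof}

The set $\Gamma s(\Omega)$ is a cross section of the Weyl chamber flow, and the returns to it correspond to the points of a $\Gamma$-orbit which lie in $\Omega$. A coding of the flow parametrizes these returns by $\Z^r$.

\begin{theorem}\label{nocoding}
There is no regular reduction system $(\Omega,T_1,\dots,T_r)$ which defines a free ergodic action of $\Z^r$. In particular, there is none which defines a free action whose orbits are the intersections of the $\Gamma$-orbits with $\Omega$.
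\end{theorem}

\begin{proof}
Suppose that such a system exists. By Proposition \ref{span}, the drifts span a proper subspace $W$ of $\fa$. Joining $0$ to $n$ by segments parallel to the axes, we also get
$$\Bigl\|\sigma(n,\cdot)-\sum_in_iv_i\Bigr\|_{L^1}=o(N),$$
uniformly for $n\in\{0,\dots,N-1\}^r$. Hence there is a point $\omega$ with the following property: for at least half of these $n$, the vector $\sigma(n,\omega)$ is within $o(N)$ of the ball of radius $CN$ in $W$. This region is covered by $o(N^r)$ unit balls.

Choose $g$ with $[g]=\omega$ and $t(g)=0$. Since the action is free, the elements $\gamma=\tau(n,\omega)$ are distinct, and they satisfy $[\gamma g]\in\Omega$ and $t(\gamma g)=\sigma(n,\omega)$. By Lemma \ref{count} and \eqref{eq:t}, each unit ball accounts for at most $C$ of them. We obtain $N^r/2=o(N^r)$, a contradiction.

For the last assertion, recall that $A$ acts ergodically on $X$. So $\Gamma$ acts ergodically on $\F$, and an action with the stated orbits is ergodic.
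\end{proof}

\begin{remark}
Products of the classical codings show that irreducibility is necessary in Theorem \ref{nocoding}. By \cite{Ka}, there is no obstruction to writing the flow as a merely measurable suspension.
\end{remark}

\subsection{Reduction maps in rank two}

Write $\omega=(\xi,\eta)\in G/P\times G/P^-$. For a reduction map $T$, let $\Jac(\omega)$ be the Jacobian at $\xi$ of the diffeomorphism $\tau(\omega)$ of $G/P$.

\begin{theorem}\label{ranktwo}
Assume $r=2$. Every regular reduction map satisfies
$$\int_\Omega\log\Jac(\omega)\,dm(\omega)=0.$$
\end{theorem}

\begin{proof}
Let $\mathfrak n^-$ be the nilradical of the Lie algebra of $P^-$, and $2\rho$ the sum of the positive restricted roots, with multiplicities. A representative $\tilde s(\omega)\in G$ of $s(\omega)$ gives a chart $Y\mapsto\tilde s(\omega)\exp(Y)P$ from $\mathfrak n^-$ to $G/P$, centred at $\xi$. Let $e^{j(\omega)}$ be its Jacobian at $0$. It does not depend on the representative, since $M$ is compact, and $j$ is continuous on $\F$.

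We have $\gamma s(\omega)=s(\gamma\omega)\exp(-\sigma(\gamma,\omega))$. The determinant of $\mathrm{Ad}(\exp(-a))$ on $\mathfrak n^-$ is $e^{2\rho(a)}$. Hence
$$\log\Jac(\omega)=2\rho(\sigma_1(\omega))+j(T\omega)-j(\omega).$$
The function $j$ is bounded on $\Omega$, and $\int_\Omega\sigma_1\,dm=\int_\Omega v_1\,dm=0$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
For $\Gamma=\mathrm{SL}_3(\Z)$, the space $G/P$ is the variety of flags in the projective plane. For a Hilbert modular group of a real quadratic field, it is $\mathbf P^1(\R)\times\mathbf P^1(\R)$. In both cases, no continued fraction algorithm on $G/P$ which expands volume has a regular reduction map as its natural extension. This does not concern algorithms such as those of Jacobi--Perron and Brun, which act on points of the plane and not on flags.
\end{remark}

\subsection{Markov partitions}

Consider a finite directed graph whose edges $e$ are labelled by elements $\gamma_e\in\Gamma$. For a path $w=e_1\cdots e_n$, put $\gamma_w=\gamma_{e_n}\cdots\gamma_{e_1}$.

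\begin{definition}
A \emph{Markov partition} for a reduction map $(\Omega,T)$ consists of such a graph and, for each vertex $q$, of compact sets $D_q\subset G/P$ and $E_q\subset G/P^-$ with nonempty interiors, satisfying the following conditions.
\begin{enumerate}
\item The rectangles $D_q\times E_q$ have disjoint interiors, and their union is $\Omega$.
\item We have
$$D_q=\bigcup_{e:q\to q'}\gamma_e^{-1}D_{q'},\qquad E_{q'}=\bigcup_{e:q\to q'}\gamma_eE_q,$$
and in each union the interiors are disjoint. For $e:q\to q'$, the function $\tau$ equals $\gamma_e$ on the interior of $\gamma_e^{-1}D_{q'}\times E_q$.
\item There are neighbourhoods $U_q$ of $D_q$ and $V_q$ of $E_q$, and $\lambda<1$, such that $\gamma_w^{-1}U_{q'}$ and $\gamma_wV_q$ have diameter at most $C\lambda^n$ for every path $w$ of length $n$ from $q$ to $q'$.
\end{enumerate}
\end{definition}

The following lemma is the usual boundary estimate for Markov partitions. It holds in any rank.

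\begin{lem}\label{markovregular}
A reduction map which has a Markov partition is regular.
\end{lem}

\begin{proof}
There are finitely many branches, and on $\Omega$ the measure $m$ is comparable to the product of the Lebesgue measures. It suffices to show that the $\delta$-neighbourhood of $\partial D_q$ has measure $O(\delta^\alpha)$ for some $\alpha>0$. The argument for $E_q$ is symmetric.

For a path $w$ ending at $q'$, put $D_w=\gamma_w^{-1}D_{q'}$, and let $D_w^\circ$ be its interior. The logarithm of the Jacobian of each $\gamma_e^{-1}$ is Lipschitz. By (3) and the chain rule, the Jacobian of $\gamma_w^{-1}$ therefore varies on $U_{q'}$ by a factor bounded independently of $w$. In particular
\begin{equation}\label{eq:distortion}
\Leb(\gamma_w^{-1}U_{q'})\leq C\,\Leb(D_w^\circ).
\end{equation}

By (2) and (3), there is an integer $N$ and, for each vertex $q$, a path $w_q$ of length $N$ starting at $q$ such that $D_{w_q}$ lies in the interior of $D_q$. Let $\mathcal B_j$ be the set of paths of length $jN$ from $q$ in which none of the $j$ consecutive blocks of length $N$ is one of the chosen paths. If a path $w$ of length $jN$ from $q$ is not in $\mathcal B_j$, then $D_w$ lies in the interior of $D_q$. So the sets $D_w$ with $w\in\mathcal B_j$ cover $\partial D_q$.

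Let $w$ end at $q'$. The sets $D_{ww'}^\circ$, with $w'$ of length $N$, are disjoint subsets of $D_w^\circ$. By the distortion bound, the one with $w'=w_{q'}$ has relative measure at least some $c>0$. By induction on $j$,
$$\sum_{w\in\mathcal B_j}\Leb(D_w^\circ)\leq C(1-c)^j.$$

Let $L>1$ be a Lipschitz constant for all the $\gamma_e$ on $G/P$. Choose $\varepsilon>0$ such that each $U_{q'}$ contains the $\varepsilon$-neighbourhood of $D_{q'}$. For $w$ of length $jN$, the $\varepsilon L^{-jN}$-neighbourhood of $D_w$ lies in $\gamma_w^{-1}U_{q'}$. By \eqref{eq:distortion}, the $\varepsilon L^{-jN}$-neighbourhood of $\partial D_q$ has measure at most $C(1-c)^j$, as required.
\end{proof}

\begin{theorem}\label{nomarkov}
If $r=2$, no reduction map has a Markov partition.
\end{theorem}

\begin{proof}
Suppose that $T$ has one. By Lemma \ref{markovregular}, it is regular, and the boundaries of the rectangles are null. So almost every orbit follows a path in the graph. By (3) and the distortion bound, the Jacobian of $\gamma_w^{-1}$ on $D_{q'}$ is at most $C\lambda^n$ for a path of length $n$. Hence, almost everywhere,
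$$\sum_{i=0}^{n-1}\log\Jac(T^i\omega)\geq n\log(1/\lambda)-C.$$
We integrate over $\Omega$ and let $n$ tend to infinity. This gives $\int_\Omega\log\Jac\,dm>0$, which contradicts Theorem \ref{ranktwo}.
\end{proof}

\begin{remark}
In any rank, Lemma \ref{markovregular} shows that a reduction system is regular as soon as each $\tau_i$ is constant on the interiors of the cylinders of some fixed length of a Markov partition. Thus Theorem \ref{nocoding} excludes all codings by $\Z^r$-subshifts which arise in this way.
\end{remark}

We conclude with two questions. The first is not reached by our argument, because cycles of higher codimension do not define height functions.

\begin{question}
Assume $r\geq3$. Can a single regular reduction map have nonzero mean drift?
\end{question}

In the proof of Theorem \ref{nomarkov}, we used that both $D_q$ and $E_q$ have interior points.

\begin{question}
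Is there an expanding Markov map of $G/P$, given piecewise by elements of $\Gamma$, if nothing is required of its natural extension?
\end{question}

\end{document}
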